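\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathcal E}
\newcommand{\X}{\mathcal X}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Defres}{Defres}

\begin{document}
\begin{center}
{\large\bf A sectional characterization of the Euler characteristics\\
of endotrivial complexes}
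\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\footnotesize {\bf Abstract.}
Let $G$ be a finite group and $k$ a perfect field of characteristic~$p$.
The Euler characteristic of an endotrivial complex of $kG$-modules is an
orthogonal unit of the trivial source ring. The units obtained in this way
were known for some classes of groups. We determine them for every $G$ and
every~$p$. They are recognized on the sections of $G$ which are extensions
of a cyclic $p'$-group by an elementary abelian normal $p$-subgroup. They
form a direct factor of the orthogonal unit group, isomorphic to an explicit
limit over the cyclic $p$-subgroups of~$G$. For $k=\F_2$, every orthogonal
unit is the Euler characteristic of a representation sphere.\par}

\section{Introduction}

Endotrivial complexes are the invertible objects of the bounded homotopy
category of $p$-permutation $kG$-modules. Under tensor product they form an
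abelian group $\E(G)$, which was computed by Miller~\cite{M2}. The
alternating sum of the terms of such a complex is an element $u$ of the
trivial source ring satisfying $uu^*=1$. These elements form the orthogonal
unit group $O(G)$, described by Boltje and Carman~\cite{BC}. One obtains the
\emph{Lefschetz homomorphism}
\[
\Lambda_G:\E(G)\longrightarrow O(G).
\]
Endotrivial complexes induce splendid Rickard self-equivalences of $kG$, and
orthogonal units induce $p$-permutation self-equivalences. Finding the image
of $\Lambda_G$ is thus a basic case of the problem of lifting equivalences
from Grothendieck groups to categories.

Mazza and Miller~\cite{MM} proved that $\Lambda_G$ is surjective for $k=\F_2$
when a Sylow $2$-subgroup is dihedral, or when its normalizer controls
fusion. For odd $p$, they proved surjectivity for $p$-nilpotent groups and
for groups with cyclic Sylow $p$-subgroups, and they gave examples where it
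fails. They also found the kernel when $p=2$ and when the Sylow
$p$-subgroups are cyclic. This leaves two questions. Is $\Lambda_G$ always
surjective over $\F_2$? What is its image in general? We answer both.

Two earlier results suggest the form of the answer. The first is Tornehave's
theorem: every unit of the Burnside ring of a $2$-group is the Euler
characteristic of a representation sphere. The second is the theorem of Bouc
and Th\'evenaz~\cite{BT} on the Dade group of a $p$-group, for $p$ odd. That
group is detected on a small family of sections, and it is the limit of its
values on a slightly larger family. In our problem, the local characters of
an Euler characteristic are detected on cyclic $p$-subgroups, while the
conditions which single out the Euler characteristics come from a larger
family of sections. Let $\X$ be the class of groups
$E\rtimes\langle g\rangle$, where $E$ is an elementary abelian $p$-group and
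$g$ has order prime to~$p$.

\begin{theorem}\label{intro1}
An orthogonal unit $u\in O(G)$ lies in the image of $\Lambda_G$ if and only
if $\Defres^G_{K/S}u$ lies in the image of $\Lambda_{K/S}$ whenever $S$ is a
normal $p$-subgroup of a subgroup $K$ of $G$ and $K/S\in\X$.
\end{theorem}

The condition on each section is an explicit product formula
(Definition~\ref{star}). The image itself can be computed as follows. For a
nontrivial cyclic $p$-subgroup $C$, let $e(C)$ be the order of the group of
automorphisms induced by $N_G(C)$ on $C/C^p$. For $p$ odd, let
$U(G)=\{\pm1\}$. For $p=2$, let $U(G)$ be the group of fusion-stable units of
the Burnside ring of a Sylow $2$-subgroup.

\begin{theorem}\label{intro2}
The image of $\Lambda_G$ is a direct factor of $O(G)$, and
\[
\im\Lambda_G\;\cong\;U(G)\times\Hom(G,k^\times)\times\prod_{C}\Z/e(C)\Z ,
\]
where $C$ runs over the nontrivial cyclic $p$-subgroups of $G$ up to
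conjugacy.
\end{theorem}

For the prime~$2$ we obtain an extension of Tornehave's theorem to all
finite groups.

\begin{theorem}\label{intro3}
If $k=\F_2$, then $\Lambda_G$ is surjective for every finite group~$G$. More
precisely, every orthogonal unit is the Euler characteristic of the reduced
chain complex of the sphere $S^W$, for some real representation $W$ of~$G$.
\end{theorem}

The plan of the proof is taken from the treatment of the torsion subgroup of
the Dade group in \cite[Theorem~4.4 and Proposition~5.3]{BT}. We map $O(G)$ to
a limit $L(G)$, and we show that the composite $\E(G)\to L(G)$ is onto. For
odd $p$, an inversion formula shows that the cokernel is killed by a power
of~$p$, while the limit has no $p$-torsion. For $p=2$ we use a transfer
argument instead. It is a variant of those used by Reeh and
Yal\c c\i n~\cite{RY} for dimension functions and by Barsotti and
Carman~\cite{BaC} for units of Burnside rings. We then show that a unit
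satisfying the product formula is determined by its image in $L(G)$. The fact
that Euler characteristics satisfy the formula is checked on explicit
complexes in the appendix.

There are two limits to these results. In contrast with \cite{BT}, the rank
of the sections in Theorem~\ref{intro1} cannot be bounded
(Remark~\ref{rank}). Moreover, Theorem~\ref{intro3} has no integral analogue
for the Burnside ring, already for a group of order~$80$
(Remark~\ref{integral}).

\section{Orthogonal units}

This section fixes notation and recalls the invariants of an orthogonal
unit. Throughout, $G$ is a finite group, $k$ is a perfect field of
characteristic~$p$, and modules are finitely generated. We write $N_G(S,T)$
for $N_G(S)\cap N_G(T)$.

A \emph{$p$-permutation module} is a direct summand of a permutation module.
The \emph{trivial source ring} $T(kG)$ is the Grothendieck ring of these
modules with respect to direct sums. We set
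\[
O(G)=\{u\in T(kG)\mid uu^*=1\},
\]
where $*$ denotes duality. For a $p$-subgroup $P$, the Brauer construction
$M\mapsto M(P)$ takes $p$-permutation $kG$-modules to $p$-permutation
$k[N_G(P)/P]$-modules. We use the following standard facts (see \cite{Br}
and \cite[\S5.5]{Be}).
\begin{itemize}
\item The Brauer construction commutes with tensor products and duals, and
$(kY)(P)\cong k[Y^P]$ for a $G$-set $Y$. If $S\trianglelefteq T$ are
$p$-subgroups, then $M(S)(T/S)\cong M(T)$ as modules for $N_G(S,T)$.
\item The $p$-permutation modules lift uniquely to $p$-permutation lattices
over the Witt vectors of~$k$, compatibly with tensor products and duals.
\item (Conlon) An element $u\in T(kG)$ is determined by the Brauer characters
of the elements $u(P)$, where $P$ runs over all $p$-subgroups.
\item If $P$ is a $p$-group, then $T(kP)$ is the Burnside ring $B(P)$, and
the mark of $u$ at $Q\le P$ is $\dim u(Q)$.
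\end{itemize}
If $S$ is a normal $p$-subgroup of $K\le G$, we put
$\Defres^G_{K/S}M=(\Res^G_KM)(S)$. This induces a homomorphism
$O(G)\to O(K/S)$.

The next result is part of the description of $O(G)$ in~\cite{BC}. We include
the short proof.

\begin{proposition}\label{invariants}
Let $u\in O(G)$.
\begin{itemize}
\item[(a)] For each $p$-subgroup $P$, there are a sign $\varepsilon_P(u)$ and
a homomorphism $\chi_P(u):N_G(P)\to k^\times$ such that $u(P)$ has the same
Brauer character as $\varepsilon_P(u)\,[k_{\chi_P(u)}]$.
\item[(b)] These invariants determine $u$. They are multiplicative in $u$,
and they are compatible with conjugation and with the maps $\Defres$.
\item[(c)] Let $S<R$ be $p$-subgroups with $|R:S|=p$. Then $\chi_S(u)$ and
$\chi_R(u)$ agree on the elements of $N_G(S,R)$ which centralize $R/S$. If
$p$ is odd, then $\varepsilon_S(u)=\varepsilon_R(u)$.
\end{itemize}
\end{proposition}

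\begin{proof}
(a) The ordinary character $\theta$ of the lift of $u(P)$ satisfies
$\theta\overline\theta=1$. Hence $\theta$ has norm~$1$ and $\theta(1)=\pm1$,
so $\pm\theta$ is a linear character. Its values lie in the ring of Witt
vectors of $k$, and we reduce it modulo~$p$.

(b) This follows from the facts listed above.

(c) Homomorphisms to $k^\times$ are trivial on $p$-elements, so it is enough
to consider a $p'$-element $g\in N_G(S,R)$ centralizing $R/S$. Then
$R\langle g\rangle/S\cong R/S\times\langle g\rangle$. Over an algebraic
closure of $k$, an indecomposable $p$-permutation module for this group is
either one-dimensional, or the tensor product of a one-dimensional module
with the regular module of~$R/S$. Therefore the Brauer characters of $u(S)$
and $u(R)$ differ on $\langle g\rangle$ by $p$ times a generalized character.
Each of the two is a linear character up to sign. So the linear characters
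are equal, and $p$ divides $\varepsilon_S(u)-\varepsilon_R(u)$.
\end{proof}

We omit $u$ from the notation when it is clear. For $|R:S|=p$, let
\[
a_{R/S}:N_G(S,R)\longrightarrow\F_p^\times\le k^\times
\]
describe the conjugation action on $R/S$. By part~(c), the quotient
$\chi_S/\chi_R$ factors through the cyclic group $\im a_{R/S}$. Hence it is a
power of $a_{R/S}$.

\begin{definition}\label{star}
Let $S\trianglelefteq T$ be $p$-subgroups of $G$ with $T/S$ elementary
abelian. We say that $u\in O(G)$ satisfies the \emph{product formula} at
$(T,S)$ if, for every $p'$-element $g\in N_G(S,T)$,
\[
\frac{\chi_S}{\chi_T}(g)=\prod_{R}\frac{\chi_S}{\chi_R}\bigl(g^{o(R)}\bigr).
\tag{$*$}
\]
Here $R$ runs over representatives of the $\langle g\rangle$-orbits on the
subgroups $S<R\le T$ with $|R:S|=p$, and $o(R)$ is the length of the orbit
of~$R$.
\end{definition}

The factors do not depend on the choice of representatives. The units
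satisfying the product formula at $(T,S)$ form a subgroup of $O(G)$. For a
given $g$, the equation $(*)$ only involves
$\Defres^G_{T\langle g\rangle/S}u$, and $T\langle g\rangle/S$ belongs
to~$\X$.

\section{Endotrivial complexes}

We now state the results on endotrivial complexes that we need. A bounded
complex $X$ of $p$-permutation $kG$-modules is \emph{endotrivial} if
$X\otimes X^*$ is homotopy equivalent to $k$ placed in degree~$0$. The
homotopy classes of these complexes form the group $\E(G)$, and
$\Lambda_G(X)=\sum_i(-1)^i[X_i]$. The maps $\Defres$ preserve endotrivial
complexes and commute with~$\Lambda$.

A \emph{Borel--Smith function} for $G$ is an integer-valued function $f$ on
the $p$-subgroups of $G$, constant on conjugacy classes, which satisfies the
following conditions for all $p$-subgroups $S\trianglelefteq T$.
\begin{itemize}
\item[(B1)] If $p$ is odd and $|T:S|=p$, then $f(S)-f(T)$ is even.
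\item[(B2)] If $T/S\cong C_p\times C_p$, then
$f(S)-f(T)=\sum_{S<R<T}\bigl(f(R)-f(T)\bigr)$.
\item[(B3)] If $T/S$ is $C_4$, respectively $Q_8$, and $R/S$ is its subgroup
of order~$2$, then $f(S)-f(R)$ is divisible by $2$, respectively by~$4$.
\end{itemize}

\begin{theorem}[Miller \cite{M1,M2}]\label{miller}
\leavevmode
\begin{itemize}
\item[(a)] A bounded complex $X$ of $p$-permutation modules is endotrivial
if and only if, for each $p$-subgroup $P$, the total homology of $X(P)$ is
one-dimensional. Let $h_X(P)$ be the degree in which it lies.
\item[(b)] The map $X\mapsto h_X$ is a homomorphism from $\E(G)$ onto the
group of Borel--Smith functions. Its kernel consists of the one-dimensional
modules placed in degree~$0$.
\end{itemize}
\end{theorem}

For $u=\Lambda_G(X)$, we have $\varepsilon_P(u)=(-1)^{h_X(P)}$, and
$\chi_P(u)$ is the character of $N_G(P)$ on the homology of $X(P)$.

\begin{example}\label{sphere}
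Let $W$ be a real representation of $G$, and give its one-point
compactification $S^W$ the structure of a finite $G$-CW-complex. Let $X_W$ be
the reduced cellular chain complex over~$k$. Then $X_W(P)$ is the reduced
chain complex of $S^{W^P}$. So $X_W$ is endotrivial and
$h_{X_W}(P)=\dim W^P$. The characters $\chi_P$ take values in $\{\pm1\}$, so
they are trivial if $p=2$.
\end{example}

The following theorem expresses the local characters of an endotrivial
complex in terms of one another. Its proof is a direct computation and is
postponed to the appendix.

\begin{theorem}\label{local}
Let $X$ be an endotrivial complex and $u=\Lambda_G(X)$.
\begin{itemize}
\item[(a)] If $p$ is odd and $S<R$ are $p$-subgroups with $|R:S|=p$, then
\[
\chi_S/\chi_R=a_{R/S}^{\,(h_X(S)-h_X(R))/2}\qquad\text{on }N_G(S,R).
\]
\item[(b)] The unit $u$ satisfies the product formula at every pair $(T,S)$
of $p$-subgroups with $T/S$ elementary abelian.
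\end{itemize}
\end{theorem}

\section{Limits over cyclic subgroups}

We view $U(G)$ as a group of functions $\varepsilon$ from the $p$-subgroups
of $G$ to $\{\pm1\}$. If $p$ is odd, it consists of the two constant
functions. If $p=2$, it consists of the conjugation-invariant functions whose
restriction to the subgroups of a Sylow $2$-subgroup $P_0$ is the mark
function of a unit of $B(P_0)$. In both cases, $P\mapsto\varepsilon_P(u)$
belongs to $U(G)$ for every $u\in O(G)$. For $p$ odd this follows from
Proposition~\ref{invariants}(c), and for $p=2$ it follows by restricting $u$
to~$P_0$.

For a nontrivial cyclic $p$-subgroup $C$, write $a_C=a_{C/C^p}$. This is a
character of $N_G(C)$ of order $e(C)$, and $e(C)$ divides $p-1$.

\begin{definition}
Let $L(G)$ be the group of pairs $(\varepsilon,(\chi_C))$, where
$\varepsilon\in U(G)$ and where $(\chi_C)$ is a family of homomorphisms
$\chi_C:N_G(C)\to k^\times$, indexed by the cyclic $p$-subgroups of $G$, such
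that:
\begin{enumerate}
\item the family is compatible with conjugation;
\item for $C\ne1$, we have $\chi_{C^p}/\chi_C=a_C^{\,d(C)}$ on $N_G(C)$ for
some $d(C)\in\Z/e(C)\Z$.
\end{enumerate}
Let $\eta:O(G)\to L(G)$ be the homomorphism sending $u$ to its signs and its
characters at cyclic subgroups.
\end{definition}

The family $(\chi_C)$ is recovered recursively from $\chi_1$ and from the
residues $d(C)$. These can be chosen freely, provided that $d$ is constant on
conjugacy classes. Therefore
\begin{equation}\label{L}
L(G)\;\cong\;U(G)\times\Hom(G,k^\times)\times\prod_C\Z/e(C)\Z ,
\end{equation}
where $C$ runs over the nontrivial cyclic $p$-subgroups up to conjugacy.

Our aim is to prove that $\eta\circ\Lambda_G$ is onto. The first lemma shows
that any function on cyclic subgroups extends after multiplication by the
order $|G|_p$ of a Sylow $p$-subgroup. It plays the role of
\cite[Theorem~4.4]{BT}, and its formula is a form of the explicit Artin
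induction formula.

\begin{lemma}\label{extend}
Let $f_0$ be a conjugation-invariant integer-valued function on the cyclic
$p$-subgroups of~$G$. Then $|G|_p\,f_0$ extends to a conjugation-invariant
integer-valued function $f$ on all $p$-subgroups which satisfies
{\rm(B2)}.
\end{lemma}

\begin{proof}
For a $p$-subgroup $P$, put
\[
F(P)=f_0(1)+\sum_{\substack{1\ne C\le P\\ C\text{ cyclic}}}
\bigl(|C|\,f_0(C)-|C^p|\,f_0(C^p)\bigr),
\qquad
f(P)=\frac{|G|_p}{|P|}\,F(P).
\]
If $P$ is cyclic, the sum telescopes to $F(P)=|P|f_0(P)$. So $f$ extends
$|G|_pf_0$.

Suppose that $T/S\cong C_p\times C_p$. A cyclic subgroup of $S$ lies in all
of the $p+1$ subgroups $R$ with $S<R<T$. Any other cyclic subgroup of $T$
lies in exactly one of them. Hence $\sum_RF(R)=F(T)+pF(S)$. Multiplying by
$|G|_p/(p|S|)$ gives $\sum_Rf(R)=pf(T)+f(S)$, which is (B2).
\end{proof}

For $p=2$, the work lies in realizing the signs. We use Tornehave's theorem
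\cite{To}, of which a published proof is in~\cite{Ya}: \emph{if $P$ is a
finite $2$-group, every unit of $B(P)$ has marks
$Q\mapsto(-1)^{\dim V^Q}$ for some real representation $V$ of~$P$.}

\begin{proposition}\label{signs}
Let $p=2$. Every $\varepsilon\in U(G)$ has the form
$P\mapsto(-1)^{\dim W^P}$ for some real representation $W$ of~$G$.
\end{proposition}

\begin{proof}
Let $U_0$ be the set of functions of this form. By Example~\ref{sphere},
$U_0\subseteq U(G)$. Let $P_0$ be a Sylow $2$-subgroup. For a
conjugation-invariant function $\varepsilon$ from the $2$-subgroups of $G$ to
$\{\pm1\}$, define
\[
(\tau\varepsilon)(P)=\prod_{x\in[P\backslash G/P_0]}
\varepsilon(P\cap xP_0x^{-1}).
\]
Then $\tau$ is an endomorphism of the finite group of all such functions.

The double cosets for which $P\le xP_0x^{-1}$ correspond to the fixed points
of $P$ on $G/P_0$. Their number is odd, because $|G:P_0|$ is odd. So
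$(\tau\varepsilon)(P)$ is the product of $\varepsilon(P)$ and of values of
$\varepsilon$ at proper subgroups of~$P$. By induction on $|P|$, it follows
that $\tau$ is injective.

Now let $\varepsilon\in U(G)$. Tornehave's theorem provides a real
representation $V$ of $P_0$ with $\varepsilon(Q)=(-1)^{\dim V^Q}$ for all
$Q\le P_0$. For $W=\Ind_{P_0}^GV$, the Mackey formula gives
\[
\dim W^P=\sum_{x\in[P\backslash G/P_0]}\dim V^{x^{-1}Px\cap P_0}.
\]
Since $\varepsilon$ is invariant under conjugation, we get
$(-1)^{\dim W^P}=(\tau\varepsilon)(P)$. Thus
\[
\tau\bigl(U(G)\bigr)\subseteq U_0\subseteq U(G).
\]
As $\tau$ is injective and $U(G)$ is finite, both inclusions are equalities.
\end{proof}

\begin{theorem}\label{onto}
The composite $\eta\circ\Lambda_G:\E(G)\to L(G)$ is surjective.
\end{theorem}

\begin{proof}
We use the decomposition \eqref{L}. The one-dimensional modules placed in
degree~$0$ give the factor $\Hom(G,k^\times)$.

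If $p=2$, all $e(C)$ are equal to~$1$. The factor $U(G)$ is reached by
Proposition~\ref{signs} and Example~\ref{sphere}.

Let $p$ be odd. The module $k$ placed in degree~$1$ gives the factor
$U(G)=\{\pm1\}$. It remains to find a complex with prescribed residues
$d(C)$. Lift them to integers, constant on conjugacy classes, and define
\[
f_0(1)=0,\qquad f_0(C)=f_0(C^p)-d(C)\quad(C\ne1).
\]
Let $f$ be given by Lemma~\ref{extend}. Then $2f$ is a Borel--Smith function,
so $2f=h_X$ for some endotrivial complex $X$, by Theorem~\ref{miller}. By
Theorem~\ref{local}(a), the residue of $\Lambda_G(X)$ at $C$ is
\[
f(C^p)-f(C)=|G|_p\,d(C).
\]
Since $e(C)$ divides $p-1$, this is congruent to $d(C)$ modulo $e(C)$.
\end{proof}

The map $\eta$ is not injective in general. The next lemma shows that it
becomes injective once the product formula is imposed.

\begin{lemma}\label{detect}
Let $u\in\Ker\eta$. Suppose that $u$ satisfies the product formula at
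$(P,\Phi(P))$ for every noncyclic $p$-subgroup $P$, where $\Phi(P)$ is the
Frattini subgroup. Then $u=1$.
\end{lemma}

\begin{proof}
All the signs of $u$ are~$1$. We show by induction on $|P|$ that $\chi_P=1$.
This holds by assumption if $P$ is cyclic. Otherwise $S=\Phi(P)$ has index at
least $p^2$ in~$P$, so $S$ and all the subgroups $R$ occurring in $(*)$ are
proper subgroups of~$P$. Their characters are trivial by induction. Then
$(*)$ gives $\chi_P(g)=1$ for every $p'$-element $g$ of $N_G(P)$, and hence
$\chi_P=1$. By Proposition~\ref{invariants}(b), we have $u=1$.
\end{proof}

\section{The main result}

We can now combine the surjectivity and the detection statements.

\begin{theorem}\label{main}
For $u\in O(G)$, the following conditions are equivalent.
\begin{itemize}
\item[(a)] $u$ is the Euler characteristic of an endotrivial complex.
\item[(b)] $\Defres^G_{K/S}u\in\im\Lambda_{K/S}$ whenever $S$ is a normal
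$p$-subgroup of $K\le G$ and $K/S\in\X$.
\item[(c)] $u$ satisfies the product formula at every pair $(T,S)$ of
$p$-subgroups with $T/S$ elementary abelian.
\item[(d)] $u$ satisfies the product formula at $(P,\Phi(P))$ for every
noncyclic $p$-subgroup~$P$.
\end{itemize}
Moreover, $\eta$ restricts to an isomorphism $\im\Lambda_G\cong L(G)$, and
\[
O(G)=\im\Lambda_G\times\Ker\eta .
\]
\end{theorem}

\begin{proof}
Condition (a) implies (b) because $\Lambda$ commutes with $\Defres$. To see
that (b) implies (c), apply Theorem~\ref{local}(b) to the group
$T\langle g\rangle/S$. Condition (d) is a special case of~(c).

Assume (d). By Theorem~\ref{onto}, there is an endotrivial complex $X$ with
$\eta(\Lambda_G(X))=\eta(u)$. The unit $u\,\Lambda_G(X)^{-1}$ lies in
$\Ker\eta$, and it satisfies (d) by Theorem~\ref{local}(b). It is therefore
trivial by Lemma~\ref{detect}. This proves~(a).

Lemma~\ref{detect} also shows that $\im\Lambda_G\cap\Ker\eta=1$. Together
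with Theorem~\ref{onto}, this gives the last two assertions.
\end{proof}

In view of \eqref{L}, Theorems \ref{intro1} and~\ref{intro2} follow. The
first corollary contains Theorem~\ref{intro3}.

\begin{corollary}\label{two}
Let $p=2$. A unit $u\in O(G)$ lies in $\im\Lambda_G$ if and only if each
$\chi_P(u)$ is the restriction of $\chi_1(u)$. In that case
$u=\Lambda_G(k_{\chi_1(u)}\otimes X_W)$ for some real representation $W$
of~$G$. In particular, if $k=\F_2$, every orthogonal unit is of the form
$\Lambda_G(X_W)$.
\end{corollary}

\begin{proof}
By Proposition~\ref{signs}, choose $W$ so that $v=\Lambda_G(k_{\chi_1(u)}
\otimes X_W)$ has the same signs as~$u$. Each $\chi_P(v)$ is the restriction
of $\chi_1(u)$. If the same holds for $u$, then $u=v$ by
Proposition~\ref{invariants}(b). Conversely, $\eta(u)=\eta(v)$ by \eqref{L}.
So if $u\in\im\Lambda_G$, then $u=v$ by Theorem~\ref{main}. When $k=\F_2$,
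all the characters $\chi_P(u)$ are trivial.
\end{proof}

For odd $p$, we also obtain the kernel for every finite group.

\begin{corollary}
Let $p$ be odd. An endotrivial complex $X$ satisfies $\Lambda_G(X)=1$ if and
only if $G$ acts trivially on its homology, $h_X(1)$ is even, and
\[
h_X(C^p)\equiv h_X(C)\pmod{2e(C)}
\]
for every nontrivial cyclic $p$-subgroup~$C$.
\end{corollary}

\begin{proof}
By Theorem~\ref{local}(a) and \eqref{L}, these conditions say that
$\eta(\Lambda_G(X))=1$. The map $\eta$ is injective on $\im\Lambda_G$.
\end{proof}

Congruences of this kind go back to Bauer~\cite{Ba}. They occur in oriented
form in the work of Gelvin and Yal\c c\i n~\cite{GY}. The next criterion
includes both of the cases of surjectivity for odd $p$ found in~\cite{MM}.

\begin{corollary}\label{criterion}
The cokernel of $\Lambda_G$ is isomorphic to $\Ker\eta$. It is trivial if,
for each noncyclic $p$-subgroup $P$, the group $N_G(P)$ is generated by its
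$p$-elements together with the $p'$-elements that have a nontrivial fixed
point on $P/\Phi(P)$.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem~\ref{main}. Let $u\in\Ker\eta$. We
prove that $\chi_P=1$ by induction on $|P|$, and we may assume that $P$ is
noncyclic. Let $g\in N_G(P)$ be a $p'$-element with a nontrivial fixed point
on $P/\Phi(P)$. By Maschke's theorem, $g$ normalizes a maximal subgroup $R$
of $P$ and centralizes $P/R$. Hence $\chi_P(g)=\chi_R(g)=1$, by
Proposition~\ref{invariants}(c). Thus $\chi_P$ is trivial on a generating set
of $N_G(P)$.
\end{proof}

\begin{remark}\label{rank}
For $k$ algebraically closed, no bound on the rank of $E$ can be imposed in
Theorem~\ref{intro1}. Let $r\ge3$, with $(p,r)\ne(2,6)$. By Zsigmondy's
theorem, a group $A$ of some prime order $\ell\ne p$ acts faithfully and
irreducibly on $E=(C_p)^r$. Let $G=E\rtimes A$, let $\chi$ be a nontrivial
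linear character of $G/E$, and put
\[
u=1+\bigl([k_\chi]-1\bigr)\bigl(1-[k[G/A]]\bigr).
\]
Each nontrivial element of $A$ has exactly one fixed point on $G/A$, and
$N_G(P)=E$ for $1<P<E$. It follows that the Brauer character of $u(P)$ is
trivial for every $P<E$, while $u(E)=[k_\chi]$. So $u$ is a nontrivial
element of $\Ker\eta$, and it is not in $\im\Lambda_G$. On the other hand,
every proper subquotient $K/S$ of $G$ is a $p$-group or a $p'$-group. Hence
$\Lambda_{K/S}$ is surjective, by Corollary~\ref{criterion}.
\end{remark}

\begin{remark}\label{integral}
By Proposition~\ref{signs}, every unit of the Burnside ring $B(G)$ agrees at
all $2$-subgroups with the reduced Euler characteristic of a representation
sphere. Agreement at all subgroups cannot always be achieved, even with
nonlinear spheres. Let
\[
\Gamma=\langle x,y\mid x^4=y^4=1,\ yxy^{-1}=x^{-1}\rangle
\]
act on a group $C$ of order~$5$ with kernel $\langle x\rangle$, and let
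$G=C\rtimes\Gamma$. Let $\rho$ be the real plane on which $x$ acts as a
quarter turn and $y$ as a reflection. Let $v\in B(\Gamma)$ be the unit with
marks $(-1)^{\dim\rho^Q}$, and put
\[
w=\Inf_\Gamma^Gv+\Ind_\Gamma^G(1-v)\in B(G).
\]
If $Q\le\langle x\rangle$, the mark of $v$ at $Q$ is~$1$. Any other subgroup
$Q$ of $\Gamma$ has exactly one fixed point on $G/\Gamma$. So, for every
$Q\le\Gamma$, the mark of $w$ is $1$ at $Q$ and $(-1)^{\dim\rho^Q}$ at $CQ$.
In particular $w$ is a unit.

Suppose that $w$ is the reduced Euler characteristic of a finite
$G$-CW-complex $Y$ such that each $Y^K$ has the integral homology of a sphere,
of dimension $n(K)\ge-1$. For $Q\le\Gamma$, put $\delta(Q)=n(CQ)-n(Q)$, so
that $\delta(Q)\equiv\dim\rho^Q\pmod 2$. Applying Theorem~\ref{miller} to the
augmented chain complexes of $Y$ and $Y^C$ over $\F_2$, we see that $\delta$
is a Borel--Smith function for~$\Gamma$.

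Let $Q$ be $1$ or $\langle x^2\rangle$. The augmented chain complex of $Y^Q$
over $\F_5$ is an endotrivial complex for $G$. Its local characters take
values in $\{\pm1\}$, since they come from integral homology. As $a_C$ has
order~$4$, Theorem~\ref{local}(a) gives $\delta(Q)\equiv0\pmod4$.

Now let $Z=\langle x^2,y^2\rangle$ and $V=\langle x^2,y\rangle$. Apply (B2)
to $Z/1$ and to $V/\langle y^2\rangle$, noting that $\langle y\rangle$ and
$\langle x^2y\rangle$ are conjugate. This gives
\[
\delta(1)-\delta(\langle x^2\rangle)
=2\bigl(\delta(\langle y\rangle)-\delta(V)\bigr)
+\bigl(\delta(\langle x^2y^2\rangle)-\delta(Z)\bigr).
\]
The last bracket is divisible by $4$, by (B3), because
$\Gamma/\langle x^2y^2\rangle\cong Q_8$. The first bracket is odd, because
$\dim\rho^{\langle y\rangle}=1$ and $\rho^V=0$. So the right hand side is
congruent to $2$ modulo~$4$, whereas the left hand side is divisible by~$4$.
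Hence no such complex $Y$ exists.
\end{remark}

\section{Appendix}

It remains to prove Theorem~\ref{local}. Both assertions are equalities of
values at $p'$-elements $g$, and each only involves
$\Defres^G_{T\langle g\rangle/S}X$, with $T=R$ in part~(a). We may therefore
assume that
\[
G=E\rtimes\langle g\rangle,\qquad T=E,\qquad S=1,
\]
where $E$ is elementary abelian of rank $r\ge1$ and $g$ is a $p'$-element.
Every $p$-subgroup of $G$ is then contained in~$E$. We shall construct
generators of $\E(G)$ and check the two formulas on them.

Put $\nu=2$ if $p$ is odd and $\nu=1$ if $p=2$. By a \emph{hyperplane} we
mean a subgroup of index $p$ in~$E$. For a hyperplane $H$, write
$a_H=a_{E/H}$. This character of $N_G(H)$ is trivial if $p=2$.

\begin{lemma}\label{DH}
For each hyperplane $H$, there is a bounded complex $D_H$ of $p$-permutation
$kN_G(H)$-modules with the following properties, for $R\le E$.
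\begin{itemize}
\item[(a)] If $R\le H$, then $D_H(R)=D_H$, and its homology is $k_{a_H}$ in
degree~$\nu$.
\item[(b)] If $R\not\le H$, then $D_H(R)$ is the trivial module in degree~$0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $A=E/H$. We construct a complex for $A\rtimes\Aut(A)$ and pull it back
along the natural homomorphism $N_G(H)\to A\rtimes\Aut(A)$. If $p=2$, take
the augmentation $kA\to k$, in degrees $1$ and~$0$.

Let $p$ be odd, and let $I$ be the augmentation ideal of~$kA$. The group
$\Aut(A)$ acts on $I/I^2$ through the natural character
$a:\Aut(A)\to\F_p^\times$. Its order is prime to $p$, so there is an element
$t\in I\setminus I^2$ with $\alpha(t)=a(\alpha)t$ for all $\alpha\in\Aut(A)$.
Multiplication by $t$, followed by the augmentation, gives a complex
\[
kA\otimes k_a\longrightarrow kA\longrightarrow k
\]
in degrees $2$, $1$ and~$0$. The first map has image $I$, and its kernel is
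spanned by $\bigl(\sum_{z\in A}z\bigr)\otimes1$. This proves~(a). In both
cases $A$ acts freely on the terms of positive degree, which proves~(b).
\end{proof}

Let $\OO$ be a $\langle g\rangle$-orbit of hyperplanes. Choose $H_0\in\OO$,
and let $D_\OO$ be the complex obtained from $D_{H_0}$ by tensor induction
from $N_G(H_0)$ to~$G$. Thus
\[
D_\OO=\bigotimes_{H\in\OO}D_H ,
\]
where $D_H$ is the conjugate of $D_{H_0}$ corresponding to $H$. The group $E$
acts on each factor, and $g$ permutes the factors cyclically, with the usual
sign rule. The terms of $D_\OO$ are $p$-permutation modules, since their
restrictions to $E$ are permutation modules.

\begin{lemma}\label{DO}
The complex $D_\OO$ is endotrivial. For $R\le E$, we have
\[
h_{D_\OO}(R)=\nu\cdot\bigl|\{H\in\OO\mid R\le H\}\bigr|.
\]
If $x\in\langle g\rangle$ normalizes $R$, then the unit $\Lambda_G(D_\OO)$
satisfies
\[
\chi_R(x)=\prod_{H}a_H\bigl(x^{\,o_x(H)}\bigr),
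\]
where $H$ runs over representatives of the $\langle x\rangle$-orbits on
$\{H\in\OO\mid R\le H\}$, and $o_x(H)$ is the length of the orbit of~$H$.
\end{lemma}

\begin{proof}
We have $D_\OO(R)\cong\bigotimes_HD_H(R)$, compatibly with the action of
$N_G(R)$. By Lemma~\ref{DH}, each factor has one-dimensional homology, in
degree $\nu$ if $R\le H$ and in degree~$0$ otherwise. The first two
assertions follow from the K\"unneth formula and Theorem~\ref{miller}(a).

The element $x$ permutes these one-dimensional spaces. No signs arise,
because either all their degrees are even or $k$ has characteristic~$2$. On
the tensor product over one $\langle x\rangle$-orbit, $x$ acts by the scalar
by which $x^{o_x(H)}$ acts on the factor indexed by~$H$. This scalar is
$a_H(x^{o_x(H)})$ if $R\le H$, and it is $1$ otherwise.
\end{proof}

\begin{lemma}\label{generate}
The group $\E(G)$ is generated by the complexes $D_\OO$ and by the
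one-dimensional modules placed in a single degree.
\end{lemma}

\begin{proof}
Let $X$ be endotrivial. For each orbit $\OO$ and $H\in\OO$, put
$m_\OO=(h_X(H)-h_X(E))/\nu$. This does not depend on $H$, and it is an
integer by~(B1). By Lemma~\ref{DO}, the Borel--Smith function
\[
f=h_X-h_X(E)-\sum_\OO m_\OO\,h_{D_\OO}
\]
vanishes at $E$ and at every hyperplane. If $|E:R|\ge p^2$, then (B2)
expresses $f(R)$ as a linear combination of values at larger subgroups. So
$f=0$ by downward induction. The lemma now follows from
Theorem~\ref{miller}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Both formulas are multiplicative in~$X$. They hold for a one-dimensional
module placed in a single degree, since then $h_X$ is constant and all the
$\chi_R$ are restrictions of one character. By Lemma~\ref{generate}, we may
assume that $X=D_\OO$.

In part (a) we have $r=1$ and $\OO=\{1\}$. Then $\chi_1=a_{E/1}$, $\chi_E=1$
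and $h_X(1)-h_X(E)=2$, as required.

For part (b), put $o=|\OO|$ and $\alpha=a_{H_0}(g^o)\in\F_p^\times$. By
Lemma~\ref{DO}, the left hand side of $(*)$ is $\alpha$. Let $R\le E$ have
order~$p$, and put $x=g^{o(R)}$. Applying the same lemma to the subgroups $1$
and $R$ gives
\[
\frac{\chi_1}{\chi_R}(x)=\prod_Ha_H\bigl(x^{\,o_x(H)}\bigr),
\]
where $H$ now runs over representatives of the $\langle x\rangle$-orbits on
$\{H\in\OO\mid R\not\le H\}$. Hence the right hand side of $(*)$ is
\[
\prod_{(R,H)}a_H\bigl(g^{\,o(R,H)}\bigr).
\]
Here $(R,H)$ runs over representatives of the $\langle g\rangle$-orbits on
the pairs with $|R|=p$, $H\in\OO$ and $R\not\le H$, and $o(R,H)$ is the
length of the orbit.

We can choose all these representatives with $H=H_0$. They then correspond to
the orbits of $\langle g^o\rangle$ on the subgroups of order $p$ not
contained in~$H_0$. An orbit of length $l$ has $o(R,H_0)=ol$, so it
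contributes the factor $\alpha^l$. There are $p^{r-1}$ subgroups of order $p$
not contained in~$H_0$. The product is therefore $\alpha^{p^{r-1}}$, which is
equal to $\alpha$ because $\alpha\in\F_p^\times$.
\end{proof}

\end{document}
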